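\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CI}{\mathcal I}
\newcommand{\Ball}{\mathsf B}
\newcommand{\OL}{\mathcal O(L^{-\infty})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{Hall conductance of projected entangled pair states and an interacting version of the Dubail--Read theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

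\begin{document}
\maketitle

\begin{abstract}
A translation-invariant tensor network state of free fermions cannot be a gapped Chern insulator. We prove interacting versions of this theorem of Dubail and Read. A $U(1)$-symmetric projected entangled pair state (PEPS) which is a gapped ground state has zero Hall conductance in each of two cases: when it is normal and the ground state is unique, and when it has local topological order. The second case allows ground state degeneracy, and so excludes fractional as well as integer Hall conductance. We also show that a bound on the bond dimension is not by itself an obstruction. There is a PEPS with position-dependent tensors and bounded bond dimension which is an exact gapped ground state in the phase of a Chern insulator, for a Hamiltonian with stretched-exponentially decaying hopping.
\end{abstract}

\section{Introduction}

Projected entangled pair states are the standard ansatz for ground states of two-dimensional lattice systems \cite{RMP}. A basic question about them is which gapped phases contain an exact PEPS. Quantum double and string-net phases do. The long-standing doubtful case is that of chiral phases, such as quantum Hall states and chiral spin liquids.

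For translation-invariant free fermions the answer is known. Gaussian PEPS with a nonzero Chern number exist \cite{Wahl,DR}, but Dubail and Read proved that they are never ground states of gapped short-range Hamiltonians \cite{DR,Read}. Their argument concerns polynomial vector bundles over the Brillouin zone, which have no direct counterpart in the presence of interactions. Interacting chiral PEPS have been constructed and studied numerically \cite{Yang,Poilblanc,Hasik}, and they too show long-range tails in their correlations. It is widely expected that the no-go theorem survives interactions, but we know of no proof, even for injective PEPS.

The closest rigorous result is that of Kapustin and Fidkowski, who showed that commuting projector Hamiltonians have zero Hall conductance \cite{KF}; see also \cite{ZLB}. The parent Hamiltonian of a PEPS is in general not commuting. Other obstructions to chirality concern edge gaps of frustration-free models \cite{LM}, states with an exact entropic area law \cite{LLMS}, and sequentially prepared states \cite{Seq}. Approximation by PEPS of growing bond dimension \cite{OpenAI} is a different question, and for a recent proposal to work around the chiral obstruction see \cite{NH}.

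Our starting point is the treatment of anomalies of spin chains by Kapustin and Sopenko \cite{KS}, which builds on \cite{EN}. There a symmetry is restricted to a half-line, and the anomaly is the failure of the restricted operators to obey the original relations. It vanishes for on-site actions, and for every smooth action of $U(1)$ on a chain with finite-dimensional sites. We apply this idea to the chain of virtual bonds of a PEPS which cross a curve. A $U(1)$ symmetry restricted to one side of the curve acts on this chain on-site. The Hall conductance, on the other hand, is a commutator of restricted generators of the same symmetry, and plays the role of the anomaly. The work lies in comparing the two restrictions, because virtual operators are neither physical nor unitary.

In this paper we make the comparison in two settings. For normal PEPS, which include injective ones, it can be done infinitesimally. We conclude that a normal PEPS which is the unique gapped ground state of a $U(1)$-invariant Hamiltonian has zero Hall conductance (Theorem \ref{thm:normal} and Corollary \ref{cor:normal}). For general PEPS we assume local topological order, meaning that the bulk is insensitive to the virtual boundary condition. This is the usual hypothesis under which a PEPS is known to be robust \cite{CMPS}. We prove that the Hall conductance again vanishes, whatever the ground state degeneracy (Theorem \ref{thm:ltqo}). Neither theorem requires translation invariance, and the gapped Hamiltonian need not be frustration-free.

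Some such hypothesis is needed. We construct a PEPS of bounded bond dimension which is an exact gapped ground state with Hall conductance close to one (Theorem \ref{thm:example}). Its correlations decay faster than any power. It escapes the theorem of Dubail and Read because its tensors depend on position.

Two cases are not settled here. We say nothing about chiral phases with no continuous symmetry. We also leave open whether a PEPS which is neither normal nor locally topologically ordered can be a gapped Hall state when its tensors are translation-invariant, or when the Hamiltonian has strictly finite range.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:restricted} describes the two restrictions of the symmetry and treats normal PEPS. Section \ref{sec:ltqo} proves the theorem for PEPS with local topological order. The chiral PEPS is constructed in Appendix \ref{app:example}, and Appendix \ref{app:comp} contains two computations used in Section \ref{sec:ltqo}.

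\section{Preliminaries}\label{sec:prelim}

\subsection{2d lattice systems}

Let $\Lambda=(\ZZ/L)^2$ with the $\ell^\infty$ distance, and let $\Ball_r(v)$ be the ball of radius $r$ around $v$. Bonds are oriented in the direction of increasing coordinate. Fractions of $L$ are rounded down.

Each site carries a finite-dimensional Hilbert space $\CH_v$ and a self-adjoint charge $Q_v$ with integer spectrum and uniformly bounded norm. We write $\CH_X=\bigotimes_{v\in X}\CH_v$ and $Q_X=\sum_{v\in X}Q_v$. An operator is \emph{invariant} if it commutes with $Q_\Lambda$. Fermions are allowed. In that case tensor products are graded, tensors have definite parity, and all operators below are even.

We consider families of systems indexed by an unbounded set of $L$, and all constants are independent of $L$. We write $x\approx y$ if $\|x-y\|=\OL$. Such estimates are always uniform in any other parameters present.

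\subsection{Gapped Hamiltonians}

A \emph{Hamiltonian} is a sum $H=\sum_{v,r}h_{v,r}$, where $h_{v,r}$ is self-adjoint, invariant, supported on $\Ball_r(v)$, and satisfies $\|h_{v,r}\|\le Ce^{-cr^\beta}$ for some $c,\beta>0$. This includes finite-range interactions. We call $H$ \emph{gapped} if its $m$ lowest eigenvalues, counted with multiplicity, are separated from the rest of the spectrum by $\Delta>0$, with $m$ bounded. Let $\CG$ be the corresponding $m$-dimensional ground space, $P$ the projector onto it, and $\omega(A)=\tr(PA)/m$.

We use three standard facts. The last two follow from the gap and the Lieb--Robinson bound, which holds for our class of Hamiltonians \cite{NSY,NSYf}.

\begin{itemize}
\item[(F1)] \emph{Locality} \cite{NSY}. Consider a possibly time-dependent generator whose terms are supported on the balls $\Ball_r(v)$ and have norms $\mathcal O(r^{-\infty})$. Evolve an operator $A$ for a bounded time, and fix $a>0$. Dropping terms which are not supported within distance $aL$ of the support of $A$ changes the result by $\OL\|A\|$.

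\item[(F2)] \emph{Clustering} \cite{HK}. If $m=1$ and the supports of $A$ and $B$ are at distance at least $aL$, then $|\omega(AB)-\omega(A)\omega(B)|\le\OL\|A\|\|B\|$.

\item[(F3)] \emph{Quasi-adiabatic generators} \cite{HW,BMNS,NSY}. There is a real function $w$ such that the map $\CI(A)=\int w(t)e^{itH}Ae^{-itH}dt$ has two properties. The derivative of $P$ along $H+sA$ at $s=0$ is $i[\CI(A),P]$. If $A$ is self-adjoint, invariant and supported on $\Ball_r(v)$, then $\CI(A)$ is a sum over $s\ge0$ of self-adjoint invariant operators supported on $\Ball_{r+s}(v)$, with norms at most $(1+r)^C\mathcal O(s^{-\infty})\|A\|$.
\end{itemize}

\subsection{Projected entangled pair states}

A PEPS is given by a finite-dimensional space $V_e$ for each bond and a tensor $T_v$ for each site. The tensor $T_v$ has a physical leg in $\CH_v$ and a virtual leg for each adjacent bond. Contracting all bonds gives a vector $\Psi\in\CH_\Lambda$. The largest $\dim V_e$ is the bond dimension.

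If $x$ is an operator on the bond spaces, $\Psi[x]$ denotes the contraction with $x$ inserted. Contracting only the tensors in a square $S$ gives a linear map $T_S$ from the virtual legs on the boundary of $S$ to $\CH_S$. We define $T_S[x]$ in the same way. A translation-invariant PEPS with a fixed tensor is \emph{normal} if $T_S$ is injective for squares of some fixed size.

\begin{definition}
A PEPS is \emph{symmetric} if there are operators $q_e$ on $V_e$ and numbers $\nu_v$ such that
\begin{equation}\label{eq:gauss}
Q_vT_v=T_v\Big[\nu_v+\sum_{e\text{ entering }v}q_e-\sum_{e\text{ leaving }v}q_e\Big].
\end{equation}
\end{definition}

This is the usual notion of a $U(1)$-symmetric tensor network. The virtual charges $q_e$ need not be integer-valued or self-adjoint.

\section{Restricted symmetries and the Hall conductance}\label{sec:restricted}

For $j=1,2$, let $Y_j=\{v:1\le v_j\le L/2\}$. Let $\gamma_j$ be the set of bonds entering $Y_j$ and $\gamma_j'$ the set of bonds leaving it. We regard them as two parallel closed curves.

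\subsection{Restricted symmetries of gapped systems}

Write $i[Q_{Y_j},H]=J_j+J_j'$, where $J_j$ collects the terms $i[Q_{Y_j},h_{v,r}]$ with $\dist(v,\gamma_j)\le\dist(v,\gamma_j')$. Thus $J_j$ is the current through $\gamma_j$. Set $K_j=\CI(J_j)$ and $K_j'=\CI(J_j')$. Applying (F3) to the family $e^{isQ_{Y_j}}He^{-isQ_{Y_j}}$ shows that
\[
\bar Q_j=Q_{Y_j}-K_j-K_j'
\]
commutes with $P$. So on the ground space, the generator restricted to $Y_j$ acts like an operator on the boundary of $Y_j$, up to a term which preserves $\CG$.

Let $\partial_jP=i[K_j,P]$ be the response of $P$ to the perturbation $J_j$. The \emph{Hall conductance}, in units of $e^2/h$, is given by the Kubo formula \cite{NTW,HM,BBDF}
\begin{equation}\label{eq:kubo}
\sigma=\frac{2\pi i}{m}\tr\big(P[\partial_1P,\partial_2P]\big)=2\pi i\,\omega([K_1,K_2]).
\end{equation}
The second equality follows from $P\,\partial_1P\,\partial_2P\,P=PK_1(1-P)K_2P$.

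By (F3), $K_j$ is a sum of self-adjoint invariant terms supported on balls $\Ball_r(v)$, with norms decaying faster than any power of $r+\dist(v,\gamma_j)$. \emph{From now on we drop the terms with $r+\dist(v,\gamma_j)>L/100$}, and we truncate $K_j'$ in the same way. This changes these operators by $\OL$, so
\begin{equation}\label{eq:dressed}
[\bar Q_j,P]\approx0,\qquad \sigma\approx2\pi i\,\omega([K_1,K_2]).
\end{equation}

\subsection{Restricted symmetries of tensor networks}

For a set of bonds $\gamma$, let $q(\gamma)=\sum_{e\in\gamma}q_e$. Summing \eqref{eq:gauss} over $Y_j$ gives
\begin{equation}\label{eq:gaussY}
Q_{Y_j}\Psi[x]=\Psi\big[(\nu_{Y_j}+q(\gamma_j)-q(\gamma_j'))\,x\big]
\end{equation}
for every insertion $x$ which is a function of the $q_e$. The same identity holds for any region, and it can be exponentiated. Thus the restricted symmetry acts on the chain of bonds $\gamma_j$, with the on-site generator $q(\gamma_j)$. Unlike $K_1$ and $K_2$, the generators $q(\gamma_1)$ and $q(\gamma_2)$ commute.

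\subsection{Normal PEPS}

We say that the virtual charges are \emph{locally implementable} if every bond $e$ lies inside a square $S$ of bounded size such that $T_S[q_e]=\kappa_eT_S$, where $\kappa_e$ is an operator on $\CH_S$ of bounded norm.

\begin{theorem}\label{thm:normal}
Suppose a gapped Hamiltonian has a unique ground state $\Psi$, which is a symmetric PEPS with locally implementable virtual charges. Then $\sigma=\OL$.
\end{theorem}

\begin{proof}
Normalize $\Psi$. We have $\Psi[q_e]=\kappa_e\Psi$, and $\Psi[q_eq_f]=\kappa_e\kappa_f\Psi$ when $e$ and $f$ are far apart. Define
\begin{align*}
a(e,f)&=\la\Psi[q_e],(1-P)\Psi[q_f]\ra,\\
b(e,f)&=\la\Psi,\Psi[q_eq_f]\ra-\la\Psi,\Psi[q_e]\ra\la\Psi,\Psi[q_f]\ra,
\end{align*}
and extend both additively to sets of bonds. The function $b$ is symmetric. By (F2), $a(e,f)\approx0$ and $b(e,f)\approx0$ when $\dist(e,f)\ge L/5$.

We first identify the two restrictions. Let
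\[
x=(1-P)\Big(K_j-\sum_{e\in\gamma_j}\kappa_e\Big)\Psi,\qquad
x'=(1-P)\Big(K_j'+\sum_{e\in\gamma_j'}\kappa_e\Big)\Psi .
\]
Equations \eqref{eq:dressed} and \eqref{eq:gaussY} give two expressions for $(1-P)Q_{Y_j}\Psi$, and comparing them gives $x+x'\approx0$. By (F2), $\la x,x'\ra\approx0$. Hence $x\approx0$, and \eqref{eq:dressed} becomes
\begin{equation}\label{eq:sigmaa}
\sigma\approx2\pi i\big(a(\gamma_1,\gamma_2)-a(\gamma_2,\gamma_1)\big).
\end{equation}

Next we use that $Q_{Y_j}$ is self-adjoint. In
\[
\la\Psi,Q_{Y_j}\Psi[q_f]\ra-\la\Psi,Q_{Y_j}\Psi\ra\la\Psi,\Psi[q_f]\ra
\]
we may apply \eqref{eq:gaussY} either to the bra or to the ket. This gives the exact identity
\[
a(\gamma_j,f)-a(\gamma_j',f)=b(\gamma_j,f)-b(\gamma_j',f).
\]
If $f$ is at distance at least $L/5$ from $\gamma_j'$, the terms with $\gamma_j'$ are negligible, so $a(\gamma_j,f)\approx b(\gamma_j,f)$. Otherwise $f$ is at distance at least $L/5$ from $\gamma_j$, and the same relation holds because both sides are negligible. Summing over $f$, we get
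\[
a(\gamma_1,\gamma_2)\approx b(\gamma_1,\gamma_2)=b(\gamma_2,\gamma_1)\approx a(\gamma_2,\gamma_1).
\]
By \eqref{eq:sigmaa}, $\sigma\approx0$.
\end{proof}

For translation-invariant normal PEPS, both hypotheses on the tensors are automatic.

\begin{corollary}\label{cor:normal}
If a normal PEPS of a spin system is the unique ground state of a gapped Hamiltonian, then $\sigma=\OL$.
\end{corollary}

\begin{proof}
The state is an eigenvector of $Q_\Lambda$, so the normal tensors $T$ and $e^{i\phi Q_v}T$ generate proportional states. By the fundamental theorem of normal PEPS \cite{Molnar}, two normal tensors which generate proportional states on a large enough torus are related by a scalar factor and by conjugation with an invertible matrix on each of the two types of bond. Hence the stabilizer of $T$ in $U(1)\times GL\times GL\times\CC^\times$ projects onto $U(1)$. It is a closed subgroup, so its Lie algebra projects onto that of $U(1)$. This is \eqref{eq:gauss}.

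Now take $\kappa_e=T_S[q_e]T_S^{-1}$, where $T_S^{-1}$ is a left inverse. These operators are uniformly bounded by translation invariance, and Theorem \ref{thm:normal} applies.
\end{proof}

\section{Absence of Hall conductance for PEPS with local topological order}\label{sec:ltqo}

PEPS with anyons are not normal, and for them virtual charges need not be locally implementable. We therefore compare the two restrictions at finite angles.

Suppose $\CG$ has a basis $\Psi_1,\dots,\Psi_m$ of symmetric PEPS, possibly with different tensors. For a square $S$, let $\CK_S\subset\CH_S$ be the sum of the ranges of the $m$ maps $T_S$, and let $\Pi_S$ be the projector onto $\CK_S$. By \eqref{eq:gauss}, $\Pi_S$ is invariant.

\begin{definition}
These PEPS have \emph{local topological order} if the following holds for every square $S$ of side $L/2$. For each invariant $A$ supported on the concentric square of side $L/4$ there is a number $c(A)$ with
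\[
\|\Pi_SA\Pi_S-c(A)\Pi_S\|\le\OL\|A\|.
\]
\end{definition}

Since $\CG\subset\Ran\Pi_S$, we may take $c(A)=\omega(A)$. The condition holds whenever a common parent Hamiltonian of the $\Psi_a$ satisfies the usual LTQO condition \cite{MZ,CMPS} with superpolynomial decay, because its local kernels contain $\CK_S$. We assume local topological order throughout this section.

Let $\theta=(\theta_1,\theta_2)\in\mathbb R^2$. For a square $S$ of side at most $L/2$, let $X_j=Y_j\cap S$ if $S$ contains a bond of $\gamma_j$, and $X_j=\emptyset$ otherwise. For an invariant operator $A$ supported on $S$, define its twist by
\[
A(\theta)=G_S(\theta)AG_S(\theta)^*,\qquad G_S(\theta)=e^{i\theta_1Q_{X_1}+i\theta_2Q_{X_2}}.
\]
By invariance, $A(\theta)$ does not depend on the choice of $S$. Its matrix elements are Laurent polynomials in $z_j=e^{i\theta_j}$. Let
\[
E(\theta)=\ker\sum_S\big(1-\Pi_S(\theta)\big),
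\]
where $S$ runs over all squares of side $L/2$. This space is $2\pi$-periodic in each $\theta_j$.

The tensor network enters the proof only through the next lemma. It says that the twisted constraints have exact solutions.

\begin{lemma}\label{lma:lower}
$\dim E(\theta)\ge m$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $\Psi_a(\theta)=\Psi_a[e^{i\theta_1q(\gamma_1)+i\theta_2q(\gamma_2)}]$, and fix a square $S$. The boundary of $X_j$ consists of the bonds of $\gamma_j$ inside $S$ and of boundary legs of $S$. By the exponentiated form of \eqref{eq:gauss}, the network on $S$ with these insertions equals $G_S(\theta)T_S$ composed with an operator on the boundary legs. So $\Psi_a(\theta)\in E(\theta)$.

These $m$ vectors are independent for $\theta$ near zero. The inequality $\dim E(\theta)\ge m$ is the vanishing of certain minors, which are trigonometric polynomials. They vanish on an open set, and hence everywhere.
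\end{proof}

The following algebraic fact goes back to \cite{DR,Read}, and a version of it for flux angles is the basis of \cite{KF}.

\begin{lemma}\label{lma:algebraic}
Let $M(z)$ be a matrix of Laurent polynomials in $z_1,z_2$ whose kernel has dimension $m$ at every point of the torus $|z_1|=|z_2|=1$. Then the line bundle $\bigwedge^m\ker M$ over this torus has a continuous nowhere vanishing section.
\end{lemma}

\begin{proof}
A Laurent polynomial which vanishes on the torus is zero. So the kernel of $M$ over the field $\CC(z_1,z_2)$ also has dimension $m$. Choose a generator $\Omega$ of its top exterior power whose components are polynomials with no common factor.

Fix a point $z^0$ of the torus. Some minor of size $\operatorname{rank}M$ is nonzero at $z^0$. Cramer's rule gives a generator $\Omega'$ which spans $\bigwedge^m\ker M(z^0)$, has denominators not vanishing at $z^0$, and has one component equal to $1$. Then $\Omega=f\Omega'$ for a polynomial $f$. If $f(z^0)=0$, an irreducible factor of $f$ vanishing at $z^0$ would divide every component of $\Omega$. Hence $\Omega(z^0)\neq0$.
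\end{proof}

We now turn to the physical restriction. We make no assumption about the gap of the twisted Hamiltonian. Instead we transport vectors back to $\theta=0$, using the flux insertion of \cite{HM,BBDF}.

Let $K_j(\theta)$ be obtained by twisting each term of $K_j$. Call a unit vector $\chi$ \emph{$\theta$-regular at scale $s$} if
\[
|\la\chi,A(\theta)\chi\ra-\omega(A)|\le\OL\|A\|
\]
for all invariant $A$ supported on a square of side $s$. By local topological order, all unit vectors in $E(\theta)$ are $\theta$-regular at scale $L/4$.

\begin{lemma}\label{lma:transport}
Let $\chi$ be $\theta$-regular at scale $s\le L/4$, and let $e_j$ be the $j$th coordinate vector. Solve $\dot\chi(t)=iK_j(\theta+te_j)\chi(t)$ with $\chi(0)=\chi$. For $|t|\le2\pi$, the vector $\chi(t)$ is $(\theta+te_j)$-regular at scale $s-L/20$.
\end{lemma}

The proof is in Appendix \ref{app:transport}. For $\theta\in[0,2\pi]^2$, let $W(\theta)$ be the unitary propagator of this equation along the path $(0,0)\to(\theta_1,0)\to(\theta_1,\theta_2)$. Let $V(\theta):\CG\to\CH_\Lambda$ be its restriction to $\CG$.

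\begin{lemma}\label{lma:constant}
For large $L$, $\dim E(\theta)=m$ for all $\theta$, and the projector onto $E(\theta)$ differs from $V(\theta)V(\theta)^*$ by $\OL$.
\end{lemma}

\begin{proof}
Let $\chi\in E(\theta)$ be a unit vector. Applying Lemma \ref{lma:transport} twice shows that $W(\theta)^*\chi$ is $0$-regular at scale $3L/20$. The terms of $H$ with $r>L/20$ sum to $\OL$, so the energy of $W(\theta)^*\chi$ is $\omega(H)+\OL$.

Since $\CG\subset E(0)$, the lowest eigenvalue of $H$ is also $\omega(H)+\OL$. The gap now gives $(1-P)W(\theta)^*\chi\approx0$. Therefore $PW(\theta)^*$ is injective on $E(\theta)$, and $\dim E(\theta)\le m$. By Lemma \ref{lma:lower} equality holds. Thus $W(\theta)^*E(\theta)$ and $\CG$ have the same dimension, and the first lies within $\OL$ of the second. Their projectors then differ by $\OL$.
\end{proof}

\begin{theorem}\label{thm:ltqo}
Suppose the ground space of a gapped Hamiltonian is spanned by symmetric PEPS with local topological order. Then $\sigma=\OL$.
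\end{theorem}

\begin{proof}
Define operators on $\CG$ by
\[
g(\theta_1)=V(\theta_1,0)^*V(\theta_1,2\pi),\qquad h(\theta_2)=V(0,\theta_2)^*V(2\pi,\theta_2).
\]
By Lemma \ref{lma:constant} and the periodicity of $E$, they are unitary up to $\OL$, and
\begin{equation}\label{eq:clutch}
V(\theta_1,2\pi)\approx V(\theta_1,0)g(\theta_1),\qquad V(2\pi,\theta_2)\approx V(0,\theta_2)h(\theta_2).
\end{equation}
In Appendix \ref{app:curvature} we show that
\begin{equation}\label{eq:gh}
\frac{dg}{d\theta_1}\approx i\sigma g,\qquad \frac{dh}{d\theta_2}=0 .
\end{equation}
So as $\theta_1$ goes from $0$ to $2\pi$, the argument of $\det g$ changes by $2\pi m\sigma+\OL$, while $\det h$ is constant.

By Lemmas \ref{lma:algebraic} and \ref{lma:constant}, there is a continuous periodic unit vector $\Omega(\theta)\in\bigwedge^mE(\theta)$. Fix a unit vector $u\in\bigwedge^m\CG$ and set
\[
d(\theta)=\big\la\Omega(\theta),\big(\textstyle\bigwedge^mV(\theta)\big)u\big\ra .
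\]
Then $|d|\approx1$, so $d$ has a continuous argument $\alpha$ on $[0,2\pi]^2$. By \eqref{eq:clutch},
\[
d(\theta_1,2\pi)\approx d(\theta_1,0)\det g(\theta_1),\qquad d(2\pi,\theta_2)\approx d(0,\theta_2)\det h(\theta_2).
\]
Consider the number
\[
\alpha(2\pi,2\pi)-\alpha(2\pi,0)-\alpha(0,2\pi)+\alpha(0,0).
\]
By the first relation and continuity in $\theta_1$, it equals $2\pi m\sigma+\OL$. By the second relation and continuity in $\theta_2$, it is $\OL$. Hence $\sigma\approx0$.
\end{proof}

\begin{remark}
The proof uses no bound on the bond dimension. What it excludes is the combination of exact local constraints with local topological order. For a generic gapped state written as a PEPS of huge bond dimension, $\CK_S$ is all of $\CH_S$, and local topological order fails.
\end{remark}

\begin{example}
The lattice Laughlin state at filling $1/k$ has $m=k$ and $|\sigma|=1/k$. The Kalmeyer--Laughlin spin liquid is the case $k=2$, with $Q_v=S^z_v+1/2$. By Theorem \ref{thm:ltqo}, no Hamiltonian in these phases has a ground space spanned by symmetric PEPS with local topological order. This applies in particular to PEPS built from $SU(2)$-symmetric tensors, such as those of \cite{Poilblanc}.
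\end{example}

\appendix

\section{A chiral PEPS with rapidly decaying correlations}\label{app:example}

In this appendix we show that the hypotheses of Theorems \ref{thm:normal} and \ref{thm:ltqo} cannot simply be omitted. We combine two known ideas. The first is that a Chern insulator is equivalent to a dilated copy of itself, which leads to renormalization circuits \cite{SM,CZG}. The second is that a two-dimensional renormalization circuit can be folded into a PEPS \cite{BKE}. We let the depth of the circuit grow with the scale, fast enough to keep the state gapped and slowly enough to keep the bond dimension bounded.

\begin{theorem}\label{thm:example}
For every $\eta>0$ there are constants $D,C,c>0$ with the following property. For all large $L=2^N$ there is a symmetric fermionic PEPS of bond dimension at most $D$, with two physical modes per site, which is the unique ground state of a number-conserving quadratic Hamiltonian. This Hamiltonian has gap $1$, hopping amplitudes bounded by $Ce^{-c|x-y|^{1/6}}$, and $|\sigma-1|<\eta$.
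\end{theorem}

\subsection{The state}

Fix a translation-invariant projector $p$ on $\ell^2(\ZZ^2;\CC^2)$ with a real-analytic symbol of rank one and Chern number one. Let $p'$ be the projector which is a copy of $p$ on $2\ZZ^2$ and projects onto the first mode at all other sites.

\begin{lemma}
There is a $2\ZZ^2$-periodic unitary $U$ with a real-analytic symbol such that $Up'U^*=p$.
\end{lemma}

\begin{proof}
Over the Brillouin zone of $2\ZZ^2$, both projectors define rank-four subbundles of $\CC^8$ with Chern number one. Complex vector bundles on a two-torus are classified by rank and Chern number. So these bundles are isomorphic, and so are their complements, and there is a continuous unitary symbol intertwining $p'$ and $p$. Approximate it by a trigonometric polynomial $u_1$. Put $u_2=pu_1p'+(1-p)u_1(1-p')$ and $U=u_2(u_2^*u_2)^{-1/2}$.
\end{proof}

Truncating the kernel of $U$ or $p$ to range $r$ changes it by at most $Ce^{-cr}$ in norm. All these operators descend to tori by periodization, with the same bounds.

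For $0\le n\le N$, let $\Lambda_n=2^n\Lambda$. Let $\pi_n$ be a copy of $p$ on $\Lambda_n$ and the projector onto the first mode elsewhere. For $n<N$, let $U_n$ be a copy of $U$ on $\Lambda_n$ and the identity elsewhere. Then
\[
U_n\pi_{n+1}U_n^*=\pi_n,\qquad\pi_0=p,
\]
and $\pi_N$ is on-site.

Fix a large $R$ and let $r_n=\lceil R\,2^{n/4}\rceil$. Let $\tilde U_n$ be $U_n$ truncated to range $r_n$ in the lattice units of $\Lambda_n$, and let $W_n=\tilde U_0\cdots\tilde U_{n-1}$. Let $\tilde p$ be the orthogonal projector onto $W_N\Ran\pi_N$. Our state is the Slater determinant of $\Ran\tilde p$, and $H$ is the second quantization of $1-2\tilde p$. The state is the unique ground state of $H$, and the gap is $1$.

\subsection{Locality and Hall conductance}

In this subsection $C$ and $c$ do not depend on $R$ or $N$. If $W$ is within $1/10$ of a unitary, the projector onto $W\Ran\pi$ is
\begin{equation}\label{eq:proj}
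W\pi\big(1-\pi(1-W^*W)\pi\big)^{-1}\pi W^*,
\end{equation}
which is a Lipschitz function of $W$. For large $R$ this applies to all products below.

Let $p_n$ be the projector onto $W_n\Ran\pi_n=W_nU_n\cdots U_{N-1}\Ran\pi_N$. Since $\sum_{k\ge n}\|\tilde U_k-U_k\|\le Ce^{-cr_n}$, we have
\[
\|\tilde p-p_n\|\le Ce^{-cr_n}.
\]
In the formula \eqref{eq:proj} for $p_n$, truncate $\pi_n$ to range $2^nr_n$, and replace the inverse by $r_n$ terms of the geometric series. The error is again at most $Ce^{-cr_n}$, with a smaller $c$. The range of $W_n$ is at most $2^nr_n$, so the resulting operator has range at most $\ell_n=C2^nr_n^2$. Therefore
\begin{equation}\label{eq:decay}
\|\tilde p(x,y)\|\le Ce^{-cr_n}\quad\text{if }|x-y|>\ell_n .
\end{equation}
We have $\ell_N\ge L$ and $\ell_{n+1}\le Cr_n^6$. Choosing $n$ with $\ell_n<|x-y|\le\ell_{n+1}$ gives the decay claimed in the theorem. Distances up to $\ell_0$ are absorbed into the constant.

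Let $\|A\|_*=\max_{x,y}(1+|x-y|)^{10}\|A(x,y)\|$. The bound \eqref{eq:decay} also holds for $p$, and $\|\tilde p-p\|\le Ce^{-cR}$. Hence
\[
\|\tilde p-p\|_*\le C\sup_{r\ge R}r^{60}e^{-cr},
\]
which tends to zero as $R\to\infty$, uniformly in $N$. In particular, the linear interpolation between $1-2p$ and $1-2\tilde p$ is gapped.

For our Hamiltonian, first-order perturbation theory turns \eqref{eq:kubo} into
\[
\sigma=2\pi i\,\tr\big(\tilde p\,a_1(1-\tilde p)a_2-\tilde p\,a_2(1-\tilde p)a_1\big),
\]
where $a_j$ is the part of $i[1_{Y_j},\tilde p]$ assigned to $\gamma_j$. The kernel $a_j(x,y)$ is bounded by $\|\tilde p(x,y)\|$, and it vanishes unless $\dist(x,\gamma_j)\le2|x-y|+1$.

The trace is thus a sum over closed paths with four steps. For given steps, the number of possible starting points is at most a constant times $(1+\text{length})^2$. It follows that $\sigma$ is a Lipschitz function of $\tilde p$ on $\|\cdot\|_*$-bounded sets, uniformly in $L$. For $p$ itself, $\sigma$ tends to the Chern number as $L\to\infty$ \cite{TKNN}, with a suitable choice of orientation. So $|\sigma-1|<\eta$ once $R$ and $L$ are large. We now fix such an $R$.

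\subsection{The tensor network}

Consider an acyclic network of wires, each carrying one copy of $\CC$, in which each node applies a linear map from its incoming wires to its outgoing wires. Passing to exterior algebras turns it into a graded tensor network \cite{Bultinck}. Each wire then carries one fermionic mode, and each node conserves the fermion number. The contraction is the exterior power of the total linear map. It therefore suffices to realize $W_N$ by such a network, applied to the product state $\pi_N$, with boundedly many wires on each bond of $\Lambda$.

The map $\tilde U_n$ can be realized with $D_n\le Cr_n^2$ layers. Each layer has one node for each site of $\Lambda_n$, with four wires to nodes of the next layer at the same or a neighboring site. Two wires move the input step by step through all displacements of size at most $r_n$. The other two stay in place and accumulate the output, weighted by the matrix elements of $\tilde U_n$. The moving copy is discarded at the end. The filled modes of $\pi_N$ on $\Lambda_n\setminus\Lambda_{n+1}$ are created in the first layer of level $n$, and the one on $\Lambda_N$ is created in the first layer of level $N-1$.

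We place layer $t$ of level $n$ on the shifted sublattice $\Lambda_n+(s,s)$, for an offset $s=s(n,t)$ with $0\le s<2^n$. Each wire is routed first horizontally and then vertically, and has length at most $C2^n$. A horizontal bond is then used by boundedly many wires leaving a given layer, and only if its row is congruent to the offset of that layer modulo $2^n$. The same holds for vertical bonds, columns, and wires entering a layer. So it remains to bound the load
\[
\lambda(y)=\#\{(n,t):y\equiv s(n,t)\bmod2^n\}.
\]
The average load is at most
\[
M=\sum_{n\ge0}D_n2^{-n}\le CR^2\sum_{n\ge0}2^{-n/2}<\infty .
\]
Choose the offsets one at a time, in order of increasing $n$. When $s(n,t)$ is chosen, the current load is $2^n$-periodic, and we pick a residue class on which it is smallest. The load then never exceeds $M+1$.

Each bond therefore carries a bounded number of modes. Merging the nodes at each site gives a PEPS of bounded bond dimension. It satisfies \eqref{eq:gauss}, where $q_e$ is the net number of fermions passing along $e$ and $\nu_v$ is the number created at $v$. This proves Theorem \ref{thm:example}. \qed

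\section{Some computations}\label{app:comp}

\subsection{Proof of Lemma \ref{lma:transport}}\label{app:transport}

Let $A$ be invariant and supported on a square of side $s-L/20$, with $\|A\|=1$. Let $S$ be the concentric square of side $s$, and let $K_j^S$ be the sum of the terms of $K_j$ supported on $S$. By (F1), we may replace $K_j$ by $K_j^S$ when we compute the expectation of $A(\theta+te_j)$ in $\chi(t)$.

If $S$ contains no term of $K_j$ and no bond of $\gamma_j$, this expectation is constant in $t$, and we are done. Otherwise $S$ is far from $\gamma_j'$. Put $B=Q_{X_j}-K_j^S$. Differentiation shows that the propagator generated by $K_j^S(\theta+te_j)$ is
\[
G_S(\theta+te_j)\,e^{-itB}\,G_S(\theta)^* .
\]
The operator $A_t=e^{itB}Ae^{-itB}$ is invariant and supported on $S$. By the regularity of $\chi$,
\[
\la\chi(t),A(\theta+te_j)\chi(t)\ra\approx\la\chi,A_t(\theta)\chi\ra\approx\omega(A_t).
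\]

The sum of the terms of $\bar Q_j$ supported on $S$ is either $B$ or $B+Q_S$, and $Q_S$ commutes with both $A$ and $B$. So (F1) gives $A_t\approx e^{it\bar Q_j}Ae^{-it\bar Q_j}$. By \eqref{eq:dressed}, $\omega(A_t)\approx\omega(A)$. \qed

\subsection{Proof of \eqref{eq:gh}}\label{app:curvature}

Here $\partial_j$ denotes the derivative in $\theta_j$. Let $K_j^c$ be the sum of the terms of $K_j$ supported on the square of side $L/10$ centered at the crossing of $\gamma_1$ and $\gamma_2$. The other terms of $K_2$ are not cut by $\gamma_1$ and commute with $K_1$. The same holds with the indices exchanged. Therefore
\[
\partial_1K_2(\theta)-\partial_2K_1(\theta)-i[K_1(\theta),K_2(\theta)]=F(\theta),
\]
where
\[
F=i[Q_{Y_1},K_2^c]-i[Q_{Y_2},K_1^c]-i[K_1^c,K_2^c]
\]
is invariant and supported on that square.

By \eqref{eq:dressed}, $\omega([\bar Q_1,K_2^c])\approx0$. Since $K_1'$ commutes with $K_2^c$, this says that $\omega([Q_{Y_1},K_2^c])\approx\omega([K_1,K_2])$. In the same way, $\omega([Q_{Y_2},K_1^c])\approx\omega([K_2,K_1])$. Hence
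\[
\omega(F)\approx i\,\omega([K_1,K_2])\approx\frac{\sigma}{2\pi}.
\]
All unit vectors in $E(\theta)$ are $\theta$-regular at scale $L/4$, and $\|F\|$ is bounded by a power of $L$. So Lemma \ref{lma:constant} gives
\begin{equation}\label{eq:Fscalar}
V(\theta)^*F(\theta)V(\theta)\approx\frac{\sigma}{2\pi}\,1_\CG .
\end{equation}

By construction $\partial_2V=iK_2(\theta)V$. Since $K_2(0,\theta_2)=K_2(2\pi,\theta_2)$, the operator $h$ is constant.

Let $Z=\partial_1V-iK_1(\theta)V$. Then $Z(\theta_1,0)=0$ and $\partial_2Z=iK_2(\theta)Z+iF(\theta)V$. It follows that $\partial_2(V^*Z)=iV^*F(\theta)V$. Integrating and using \eqref{eq:Fscalar}, we get
\[
V(\theta_1,2\pi)^*Z(\theta_1,2\pi)\approx i\sigma\,1_\CG .
\]
Finally, $K_1(\theta_1,0)=K_1(\theta_1,2\pi)$ implies $dg/d\theta_1=V(\theta_1,0)^*Z(\theta_1,2\pi)$. By Lemma \ref{lma:constant}, $V(\theta_1,0)^*\approx g(\theta_1)V(\theta_1,2\pi)^*$, and $\|Z\|$ is bounded by a power of $L$. Thus $dg/d\theta_1\approx i\sigma g$. \qed

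\end{document}
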